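\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,times}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ov}{\overline}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\IIIa}{{\sf III}_1}
\newcommand{\IIIb}{{\sf III}_2}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous 5-dimensional CR-manifolds in $\C^4$]{Cartan invariants and homogeneous models\\ for 5-dimensional CR-manifolds in $\C^4$\\ of General Classes $\IIIa$ and $\IIIb$}
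\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all locally homogeneous CR manifolds of dimension $5$ and CR dimension $1$. With the known lists of hypersurfaces in $\C^3$, this completes the classification of locally homogeneous CR manifolds in dimension $5$. For the General Class $\IIIa$, we also show that Beloshapka's cubic is characterized by the vanishing of four invariants, none of which can be omitted, and that the germs with a $6$-dimensional symmetry algebra form one explicit circle of models.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

At a generic point, a nondegenerate CR manifold of dimension at most $5$ lies in one of the General Classes of \cite{MPS1}:
\[
{\sf I},\qquad {\sf II},\qquad \IIIa,\qquad \IIIb,\qquad {\sf IV}_1,\qquad {\sf IV}_2 .
\]
Once a class has been reduced to an absolute parallelism, two questions remain: which of the invariants are needed, and which members of the class are homogeneous. We answer both for $\IIIa$, and the second for $\IIIb$.

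All manifolds are connected and $\mathcal C^\infty$, and need not be embedded. We write $\aut(M,p)$ for the algebra of germs at $p$ of infinitesimal CR automorphisms. We call $M$ {\sl locally homogeneous} if $\aut(M,p)$ spans $T_pM$ for every $p$.

\subsection{Review of homogeneous CR manifolds up to dimension $5$}
The locally homogeneous members of Class ${\sf I}$ were found by Cartan \cite{Ca}, and those of Class ${\sf II}$ by Beloshapka and Kossovskiy \cite{BK}. For hypersurfaces in $\C^3$, the Levi degenerate case is due to Fels and Kaup \cite{FK}. The Levi nondegenerate case was finished by Loboda \cite{Lo}, by Doubrov, Medvedev and The \cite{DMeT}, and by Doubrov, Merker and The \cite{DMT}.

There remain the manifolds $M^5$ of CR dimension $1$. Set $D^1:=T^cM$ and $D^{k+1}:=D^k+[D^1,D^k]$. The Classes $\IIIa$ and $\IIIb$ are defined by the ranks $(2,3,5)$ and $(2,3,4,5)$ of these bundles. Their models in $\C^4$ are Beloshapka's cubic and a tube:
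\[
\begin{aligned}
M_{\sf c}&\colon\ \ {\rm Im}\,w_1=z\ov z,\quad {\rm Im}\,w_2={\rm Re}\,z^2\ov z,\quad {\rm Im}\,w_3={\rm Im}\,z^2\ov z,\\
M_{\sf t}&\colon\ \ {\rm Im}\,w_j=({\rm Im}\,z)^{j+1}\qquad (j=1,2,3).
\end{aligned}
\]

\subsection{Known results on the Classes $\IIIa$ and $\IIIb$}
The main theorems of Sabzevari and Merker \cite{SM} reduce real analytic members of Class $\IIIa$, near generic points, to absolute parallelisms in dimensions $5$, $6$ or $7$. There the cubic is recognized by the vanishing of a function $R$ and of ten further expressions $V_1$, $W_5$, $W_9$, $X_1$, $W_1$, $W_2$, $T_1,\dots,T_4$.

Canonical Cartan connections were then built in \cite{MPS2} for $\IIIa$ and in \cite{Po} for $\IIIb$. Sabzevari \cite{Sa} constructed normal forms for $\IIIa$. He showed that only the cubic has a $7$-dimensional symmetry algebra, and he isolated a branch in which the dimension is $6$. Kruglikov \cite{Kr} has recently obtained Cartan connections, sharp symmetry bounds and maximally symmetric models in CR dimension $1$ and any codimension. To our knowledge, the homogeneous members of the two classes have not been classified.

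\subsection{Four invariants}
For $M$ of Class $\IIIa$, we attach in Section~\ref{lift} four functions to the bundle $T^{1,0}M\setminus 0$. Two of them, $\bR$ and $\bP$, are complex. The other two, $\bA$ and $\bF$, are real.

We also need a family of homogeneous spaces. For $(A,F)\in\R^2$, let
\[
\A:=\R[K]\big/(K^2+AK-F),
\]
and let $\s_{A,F}$ be the free $\A$-module on $x,y,h$, with the $\A$-bilinear bracket:
\[
[x,y]=Kh,\qquad [h,x]=y,\qquad [h,y]=-x .
\]
This is a $6$-dimensional real Lie algebra. Let $M_{A,F}$ be the local homogeneous space with isotropy $\R h$ and with $T^{1,0}$ induced by $x-iy$. Its equations in $\C^4$ are given in Proposition~\ref{equations}, and $M_{0,0}$ is the cubic.

\begin{Theorem}\label{four}
Let $M$ belong to Class $\IIIa$.
\begin{itemize}
\item[{\bf (i)}] $M$ is locally equivalent to $M_{\sf c}$ if and only if $\bR\equiv\bP\equiv\bA\equiv\bF\equiv0$.
\item[{\bf (ii)}] If only $\bR\equiv\bP\equiv\bA\equiv0$, then $M$ is locally equivalent to $M_{\sf c}$, $M_{0,1}$ or $M_{0,-1}$.
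\item[{\bf (iii)}] For each of the four invariants, there is a homogeneous $M$ on which this invariant vanishes nowhere while the other three vanish identically.
\end{itemize}
\end{Theorem}

The next statement holds at every point, generic or not, and does not assume homogeneity.

\begin{Theorem}\label{six}
Let $M$ belong to Class $\IIIa$. Then $\dim\aut(M,p)=6$ if and only if the germ $(M,p)$ is equivalent to $M_{A,F}$ for some $(A,F)\neq(0,0)$. Moreover, $M_{A,F}$ and $M_{A',F'}$ are equivalent if and only if $(A',F')=(\rho^2A,\rho^4F)$ for some $\rho>0$.
\end{Theorem}

\subsection{The homogeneous members}
A {\sl pair} $(\g,L)$ consists of a $5$-dimensional real Lie algebra $\g$ and a vector $L=x-iy\in\g\otimes\C$ such that $x,y$ generate $\g$. It defines a left-invariant CR structure $M(\g,L)$ on the local group of $\g$. Two pairs are {\sl similar} if a Lie algebra isomorphism takes one line $\C L$ to the other. Proposition~\ref{list} gives the brackets of all pairs up to similarity. They form seven families, with the following numbers of real moduli, where $\g':=[\g,\g]$:
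\[
\begin{array}{c|l|c|c}
\text{Family}&\text{Structure}&\IIIa&\IIIb\\ \hline
1&\g'\cong\R^3&4&3\\
2&\g'\cong\mathfrak{heis}_3&3&2\\
3&\g'\cong\R^4&\text{none}&3\\
4&\g'\cong\mathfrak{heis}_3\oplus\R&3&\text{none}\\
5&\g'\ \text{filiform of dimension }4&3&2\\
6&\g=\text{simple}\oplus\text{solvable}&3&2\\
7&\g\cong\mathfrak{sl}_2(\R)\ltimes\R^2&2&1
\end{array}
\]
Our main result is the following.

\begin{Theorem}\label{main}
A locally homogeneous CR manifold of Class $\IIIa$ or $\IIIb$ is locally equivalent to exactly one of:
\begin{itemize}
\item[{\bf (i)}] the cubic $M_{\sf c}$, with $\dim\aut=7$;
\item[{\bf (ii)}] $M_{A,F}$ with $A^4+F^2=1$, with $\dim\aut=6$;
\item[{\bf (iii)}] the tube $M_{\sf t}$, with $\dim\aut=6$;
\item[{\bf (iv)}] $M(\g,L)$, with $\aut\cong\g$, where $(\g,L)$ runs over the similarity classes of Proposition~\ref{list}, those of Proposition~\ref{extra} being removed.
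\end{itemize}
\end{Theorem}

\begin{Corollary}\label{all}
A locally homogeneous CR manifold of dimension $5$ and CR dimension $1$ either appears in Theorem~\ref{main}, or is locally a product $N\times\R^k$. Here $N$ is $\C$, or a locally homogeneous member of Class ${\sf I}$ or ${\sf II}$.
\end{Corollary}

The classification is local. The manifolds in (iv) are described by their brackets and are embedded in $\C^4$ by the single formula \eqref{embed}. We do not write separate elementary equations for each of them.

\subsection{Related work}
The parallelisms of Section~\ref{lift} are convenient normalizations of known ones (\cite{Ta,MPS2,Po,Kr}), and Jacobi identities of length six are already used in \cite{SM}. The algebras $\s_{A,F}$ are familiar from rolling surfaces and from multiply transitive $(2,3,5)$ distributions \cite{Wi,Th}. For the sub-Riemannian analogue of Theorem~\ref{six}, compare \cite{AMS}.

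Five-dimensional Lie algebras with a plane of growth $(2,3,5)$ have been studied by Zhitomirskii, in lectures on homogeneous distributions \cite{Zh}. If one forgets the complex structure, the $\IIIa$ part of Proposition~\ref{list} should overlap with his results, which we do not use. As in \cite{DMT}, no table of $5$-dimensional Lie algebras is needed.

\medskip
\begin{center}
\begin{minipage}{12cm}\scriptsize
\centerline{\bf Table of contents}\smallskip
\ref{intro}. Introduction\dotfill\pageref{intro}\\
\ref{lift}. Canonical lifts and absolute parallelisms\dotfill\pageref{lift}\\
\ref{models}. The models $M_{A,F}$\dotfill\pageref{models}\\
\ref{branch}. The branch $\bR\equiv\bP\equiv\bA\equiv0$\dotfill\pageref{branch}\\
\ref{pairs}. Lie algebras of dimension $5$ with two generators\dotfill\pageref{pairs}\\
\ref{more}. Pairs with additional infinitesimal CR automorphisms\dotfill\pageref{more}\\
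\ref{end}. Classification and realization in $\C^4$\dotfill\pageref{end}
\end{minipage}
\end{center}

\section{Canonical lifts and absolute parallelisms}\label{lift}

\subsection{Initial frame in Class $\IIIa$}
Take a local generator $L_0$ of $T^{1,0}M$ and set:
\[
T_0:=[L_0,\Lb_0],\qquad S_0:=[L_0,T_0],\qquad S_0':=[\Lb_0,T_0].
\]
Then $\ov T_0=-T_0$ and $\ov S_0=-S_0'$. The Jacobi identity gives $[\Lb_0,S_0]=[L_0,S_0']$, so this field is opposite to its conjugate. Hence, modulo $L_0,\Lb_0$:
\begin{equation}\label{initial}
[L_0,S_0]\equiv P\,T_0+Q\,S_0+R\,S_0',\qquad
[\Lb_0,S_0]\equiv A\,T_0+B\,S_0+\ov B\,S_0',
\end{equation}
with $A$ real. These are the five functions of \cite{SM}, whose brackets differ from ours by a factor $i$.

\subsection{Normalization}
On $\mathcal P:=T^{1,0}M\setminus0$, write points as $\mu L_0$ and set $Z:=\mu\,\partial_\mu$. A function or a vector field has {\sl weight} $(j,k)$ if the Lie derivatives along $Z$ and $\Zb$ multiply it by $j$ and $k$. Its {\sl total weight} is $j+k$. A {\sl lift} is a field $L$ of weight $(1,0)$ whose value at each $\ell\in\mathcal P$ projects to $\ell$. Given a lift, define $T,S,S'$ as above. Then $L,\Lb,T,S,S',Z,\Zb$ is a frame on $\mathcal P$.

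\begin{Lemma}\label{lift1}
There is a unique lift whose brackets have the form:
\begin{equation}\label{structure}
\boxed{\begin{aligned}
[L,S]&=\bR\,S'+\bP\,T+a\,L+b\,\Lb+c\,Z+d\,\Zb,\\
[\Lb,S]=[L,S']&=(\bA+|\bR|^2)\,T+e\,L-\ov e\,\Lb+f\,Z-\ov f\,\Zb .
\end{aligned}}
\end{equation}
\end{Lemma}

\begin{proof}
Locally, the lifts are the fields $L=\mu(L_0+\xi Z+\eta\Zb)$, where $\xi,\eta$ are functions on $M$. We compute the brackets and then set $\mu=1$. First:
\[
T=T_0-\ov\eta L_0+\eta\Lb_0+\varpi Z-\ov\varpi\,\Zb,\qquad
\varpi:=L_0\ov\eta-\Lb_0\xi+(\eta-\xi)\ov\eta .
\]
Next, with $\nu:=\xi+2\eta$, we have $S\equiv S_0+\nu T_0+\sigma L_0+\sigma'\Lb_0$ modulo $Z,\Zb$, where:
\[
\sigma:=\Lb_0\xi-2L_0\ov\eta-2|\eta|^2,\qquad \sigma':=L_0\eta+(\xi+\eta)\eta .
\]
Finally, modulo $L,\Lb,Z,\Zb$:
\[
\begin{aligned}
[L,S]&\equiv(Q+3\xi+3\eta)S_0+RS_0'+\big(P+L_0\nu+(2\xi+\eta)\nu+\sigma'\big)T_0,\\
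[\Lb,S]&\equiv(B+\ov\nu)S_0+(\ov B+\nu)S_0'+\big(A+\Lb_0\nu+|\nu|^2-\sigma\big)T_0 .
\end{aligned}
\]
So \eqref{structure} holds if and only if $\xi+\eta=-Q/3$ and $\nu=-\ov B$, that is:
\[
\xi=\ov B-\tfrac23Q,\qquad \eta=\tfrac13Q-\ov B .
\]
By uniqueness, the local solutions glue.
\end{proof}

We set $\bF:={\rm Re}\,f$. Since $S_0'\equiv S'+BT$ modulo $L,\Lb,Z,\Zb$, the proof gives at $\mu=1$:
\[
\begin{aligned}
\bR&=R,\\
\bP&=P+RB+L_0(\eta-\ov B)+\ov B(Q-\ov B)-\tfrac13Q\eta,\\
\bA&=A-|R|^2+|B|^2+2|\eta|^2+2L_0\ov\eta+2\Lb_0\eta .
\end{aligned}
\]
When $R\equiv0$, expansion gives $\ov\bP=iW_9$ and $\bA=iX_1$ in the notation of \cite{SM}. The weights are:
\[
\begin{array}{c|c|c|c|c|c|c|c}
\bR&\bP&\bA&a&b&e&c,\ d&f\\ \hline
(2,-1)&(2,0)&(1,1)&(2,1)&(3,0)&(1,2)&(3,1)&(2,2)
\end{array}
\]
The remaining brackets $[T,S]$, $[T,S']$, $[S,S']$ follow from \eqref{structure} by the Jacobi identity.

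\subsection{The Class $\IIIb$}
Here the vectors $y\in D^1$ with $[y,D^2]\subset D^2$ form a line bundle, the {\sl characteristic line}. Let $\mathcal P$ be the bundle of its nonzero vectors, $Z$ the Euler field, and $\mathcal D^k$ the preimage of $D^k$. Choose fields $y,x$ of weight $1$ on $\mathcal P$ which at $\ell$ project to $\ell$ and $-J\ell$. Set:
\[
t:=[x,y],\qquad s:=[x,t],\qquad u:=[x,s].
\]
As $[y,s]=[x,[y,t]]\in\mathcal D^3$, the fields $x,y,t,s,u,Z$ form a frame.

\begin{Lemma}\label{lift2}
There is a unique choice with $[y,t]\in\mathcal D^1$ and $[x,u]\in\mathcal D^3$.
\end{Lemma}

\begin{proof}
Replace $x,y$ by $x+\xi Z$, $y+\eta Z$, with $\xi,\eta$ of weight $1$. Then $t$ changes by $\xi y-\eta x$ modulo $Z$. Hence $[y,t]$ changes by $3\eta t$ and $s$ by $3\xi t$, modulo $\mathcal D^1$. It follows that $u$ changes by $6\xi s$ modulo $\mathcal D^2$, and $[x,u]$ by $10\xi u$ modulo $\mathcal D^3$. This determines $\eta$ and $\xi$.
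\end{proof}

Apart from the brackets with $Z$ and the definitions of $t,s,u$, every structure function of this frame vanishes or has positive weight. Indeed, $[\mathcal D^j,\mathcal D^k]\subset\mathcal D^{j+k}$, $[y,t]\in\mathcal D^2$ and $[y,s]\in\mathcal D^3$.

\subsection{Isotropy}
In both classes, local CR equivalences correspond to local diffeomorphisms of $\mathcal P$ that preserve the frame. For real analytic generic $M\subset\C^4$ the frame is analytic, so these equivalences are analytic and extend to biholomorphisms.

A field commuting with a frame is determined by its value at one point. Hence $\dim\aut(M,p)\leqslant\dim\mathcal P$, and an element vanishing at $p$ is determined by its eigenvalue $\alpha$ on $T_p^{1,0}M$. In Class $\IIIb$, $\alpha$ is real.

Call $M$ {\sl flat} if all structure functions of positive total weight vanish. The frame then spans the Lie algebra $\m_1\rtimes\C$ or $\m_2\rtimes\R$, where the nonzero brackets are:
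\[
\m_1\colon\ [x,y]=t,\ [x,t]=s,\ [y,t]=r;\qquad
\m_2\colon\ [x,y]=t,\ [x,t]=s,\ [x,s]=u .
\]
A frame with constant structure functions is locally the left-invariant frame of a Lie group (\cite{Ol}, Theorem~8.16). So the flat members of one class are all locally equivalent, and have the symmetry algebra just written.

\begin{Lemma}\label{contract}
If an element of $\aut(M,p)$ vanishes at $p$ and has ${\rm Re}\,\alpha\neq0$, then $M$ is flat near $p$.
\end{Lemma}

\begin{proof}
We may assume ${\rm Re}\,\alpha<0$. The linear part of the field preserves the spaces $D^k_p$ and is compatible with brackets. Its eigenvalues are therefore nonempty sums of $\alpha$ and $\ov\alpha$. Hence the flow $\phi_\tau$ contracts a neighborhood of $p$, and $d\phi_\tau\to0$ there as $\tau\to+\infty$. A structure function $I$ of total weight $w>0$ then satisfies:
\[
|I(\ell)|=|I(d\phi_\tau\ell)|\leqslant{\rm const}\cdot|d\phi_\tau\ell|^w\longrightarrow0 .\qedhere
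\]
\end{proof}

Both $M_{\sf c}$ and $M_{\sf t}$ admit a dilation, so they are flat. We recover the known facts that $\dim\aut(M,p)=7$ in Class $\IIIa$ only for $M_{\sf c}$, and that $\dim\aut(M,p)=6$ in Class $\IIIb$ only for $M_{\sf t}$.

\section{The models $M_{A,F}$}\label{models}

\subsection{Their invariants}
In $\s_{A,F}\otimes\C$, set $L:=(x-iy)/\sqrt2$ and $H:=-ih$. Then $[H,L]=L$, and:
\begin{equation}\label{sAF}
\begin{gathered}
T=-KH,\qquad S=KL,\qquad S'=-K\Lb,\\
[L,S]=0,\qquad [\Lb,S]=K^2H=A\,T+F\,H .
\end{gathered}
\end{equation}
So $M_{A,F}$ has Class $\IIIa$. Its bundle $\mathcal P$ is locally the product of the group of $\s_{A,F}$ with a half-line $\{\rho>0\}$, and $H=Z-\Zb$. By \eqref{sAF}, $\rho L$ is the lift of Lemma~\ref{lift1}. Therefore:
\begin{equation}\label{values}
\bR=\bP=0,\qquad \bA=\rho^2A,\qquad \bF=\rho^4F .
\end{equation}
In particular $M_{A,F}$ is flat exactly when $(A,F)=(0,0)$.

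\begin{Lemma}\label{recognize}
Let $M$ belong to Class $\IIIa$. Assume that $\bR,\bP,a,b,c,d,e$ vanish identically, and that $L$ and $\Lb$ annihilate $\bA$ and $f$. Then $M$ is locally equivalent to $M_{A,F}$, where $(A,F)$ is the value of $(\bA,\bF)$ at a point of $\mathcal P$.
\end{Lemma}

\begin{proof}
All brackets of $L,\Lb$ annihilate $f$. Thus $0=[\Lb,S]f=2(f-\ov f)f$, and $f$ is real. The span of $L,\Lb,T,S,S'$ and $H:=Z-\Zb$ is then stable under brackets with $L,\Lb,H$, so it is involutive. On a leaf, $\bA$ and $f$ are constant. The six fields satisfy there the same relations as in \eqref{sAF}, and these determine all their brackets. So the leaf is locally the group of $\s_{A,F}$, and $M$ is its quotient by the flow of $iH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
Suppose $\dim\aut(M,p)=6$. Then the germ is not flat, so the isotropy lies in $i\R$ by Lemma~\ref{contract}. Hence the isotropy equals $i\R$, and $\aut(M,p)$ is transitive near $p$.

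On the fiber over $p$, the isotropy acts by multiples of $Z-\Zb$. It annihilates the structure functions and their frame derivatives. So those of weight $(j,k)$ with $j\neq k$ vanish on that fiber, and by transitivity they vanish nearby. These include $\bR,\bP,a,b,c,d,e$, and also $L\bA$, $\Lb\bA$, $Lf$, $\Lb f$. Lemma~\ref{recognize} applies.

Conversely, $M_{A,F}$ with $(A,F)\neq(0,0)$ is not flat, so its symmetry algebra is exactly $\s_{A,F}$. The last assertion follows from \eqref{values} and Lemma~\ref{recognize}.
\end{proof}

\subsection{Their equations}
For an element of $\A\otimes\C=\C\oplus\C K$, let $\{\cdot\}$ denote the coefficient of $K$. Conjugation fixes $K$.

\begin{Proposition}\label{equations}
In coordinates $(z_1,z_2,w_1,w_2)$ on $\C^4$, with $\zeta:=z_1+Kz_2$, the model $M_{A,F}$ is the germ at the origin of:
\[
\boxed{\ {\rm Re}\,w_1=\big\{\log(1+K\zeta\ov\zeta)\big\},\qquad
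w_2=\Big\{\frac{\ov\zeta\,e^{Kw_1}}{1+K\zeta\ov\zeta}\Big\}.\ }
\]
\end{Proposition}

\begin{proof}
On the space of $(\zeta,\theta)\in(\A\otimes\C)\times\A$, consider the $\A$-linear families of vector fields generated by $\partial_\theta$, by
\[
\Lambda:=e^{i\theta}\big((1+K\zeta\ov\zeta)\,\partial_\zeta-iK\ov\zeta\,\partial_\theta\big),
\]
and by $\ov\Lambda$. Since $\A$ is commutative, brackets are computed as for scalars:
\[
[\partial_\theta,\Lambda]=i\Lambda,\qquad [\Lambda,\ov\Lambda]=2iK\partial_\theta .
\]
This realizes $\s_{A,F}$ as a frame, with $h=\partial_\theta$ and $L=\Lambda/\sqrt2$. One has:
\[
\ov\Lambda\zeta=0,\qquad \ov\Lambda\big(e^{i\theta}(1+K\zeta\ov\zeta)\big)=0,\qquad \ov\Lambda\big(\ov\zeta e^{i\theta}\big)=1 .
\]
Write $i\theta+\log(1+K\zeta\ov\zeta)=:w_0+Kw_1$, and set $w_2:=e^{-w_0}\{\ov\zeta e^{i\theta}\}$. The functions $z_1,z_2,w_1,w_2$ are annihilated by $\Lb$ and by $h$, so they are CR functions on $M_{A,F}$. They satisfy the stated equations. As $\zeta$ and ${\rm Im}\,w_1$ are coordinates on $M_{A,F}$, they embed it as that graph. The graph is generic, with tangent space $\{{\rm Re}\,w_1=0,\ w_2=\ov z_2\}$ at the origin.
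\end{proof}

\section{The branch $\bR\equiv\bP\equiv\bA\equiv0$}\label{branch}

\subsection{Jacobi identities of length six}
Set $U:=[T,S]=[L,[\Lb,S]]-[\Lb,[L,S]]$, so that $\ov U=[T,S']$. From $[L,T]=S$ and $[\Lb,T]=S'$ we get:
\begin{align}
[L,U]&=\big[T,[L,S]\big],\label{J1}\\
[\Lb,U]+[L,\ov U]&=2\,\big[T,[\Lb,S]\big].\label{J2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{four}, (i) and (ii)]
Assume $\bR\equiv\bP\equiv\bA\equiv0$. By \eqref{structure}, $U\equiv(a-\ov e)T$ modulo $L,\Lb,Z,\Zb$. The $S$ and $S'$ components of \eqref{J1}, and the $S'$ component of \eqref{J2}, read:
\[
a-\ov e=-a,\qquad 0=-b,\qquad a-\ov e=2\ov e .
\]
So $a=b=e=0$, and then:
\[
U=-f\,L+d\,\Lb+(Lf-\Lb c)\,Z-(L\ov f+\Lb d)\,\Zb .
\]
Modulo $Z,\Zb$, the identities \eqref{J1} and \eqref{J2} become:
\[
\begin{aligned}
d\,T+(\Lb c-2Lf)\,L+(Ld)\,\Lb&\equiv-(c+d)\,T,\\
(f-\ov f)\,T+2(L\ov d)\,L+2(\Lb d)\,\Lb&\equiv-2(f-\ov f)\,T .
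\end{aligned}
\]
Hence $f$ is real, $c=-2d$, $Ld=\Lb d=0$, and $Lf=-\Lb d=0$.

The key point is that $d$ is now annihilated by every bracket of $L$ and $\Lb$, in particular by $[L,S]=cZ+d\Zb$. As $d$ has weight $(3,1)$:
\[
\boxed{\,0=(3c+d)\,d=-5\,d^2 .\,}
\]
So $c=d=0$. By Lemma~\ref{recognize}, $M$ is locally some $M_{0,F}$, and $F$ can be rescaled to $0$ or $\pm1$. This proves (ii). With \eqref{values}, it also proves (i).
\end{proof}

\subsection{No invariant can be omitted}
\begin{proof}[Proof of Theorem~\ref{four}, (iii)]
For $\bA$ and $\bF$, take $M_{1,0}$ and $M_{0,1}$. For the other two we use pairs with $Q=B=0$. The canonical lift is then $\mu L_0$, with $L_0$ left-invariant, and so $f=0$.

For $\bR$, let $T_0,S_0,S_0'$ commute, let $\ad L_0$ permute them cyclically in this order, and let $\ad\Lb_0$ be the inverse permutation. Then $[L_0,S_0]=S_0'$ and $[\Lb_0,S_0]=T_0$. So $\bR\neq0$ and $\bP=\bA=0$.

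For $\bP$, take $\mathfrak{sl}_2(\R)\oplus\R^2$ with $[X,Y]=W$, $[X,W]=Y$, $[Y,W]=X$, and a basis $X',Y'$ of the center. With $L_0=X+X'-i(Y+Y')$ one finds $[L_0,S_0]=2T_0$ and $[\Lb_0,S_0]=0$. So $\bP\neq0$ and $\bR=\bA=0$.
\end{proof}

\section{Lie algebras of dimension $5$ with two generators}\label{pairs}

\subsection{The seven families}
For a pair, write $V:=\R x+\R y$ and $t:=[x,y]$. The pair has Class $\IIIa$ if $x,y,t,[x,t],[y,t]$ are independent, and Class $\IIIb$ otherwise.

Below, unwritten brackets are zero. Parameters carrying an index are real, and the index is their weight. Replacing $(x,y)$ by $(\rho x,\rho y)$, with $\rho\in\R^*$, multiplies a parameter of index $j$ by $\rho^j$. We call this {\sl rescaling}.

\smallskip\noindent{\bf Family 1a} (Class $\IIIa$). The vectors $T_0,S_0,S_0'$ built from $L_0:=L$ commute, and \eqref{initial} holds with equalities, where $(Q,R,B)\in\C^3$ and:
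\[
A=|R|^2-|B|^2,\qquad P=\ov B(\ov B-Q)+R(B-\ov Q).
\]
Here rescaling means $(Q,R,B)\mapsto(\nu Q,\,\nu^2\ov\nu^{\,-1}R,\,\ov\nu B)$ with $\nu\in\C^*$.

\smallskip\noindent{\bf Family 1b} (Class $\IIIb$). The basis is $x,y,t,s,u$, the map $\ad y$ equals $\beta_1\,{\rm Id}$ on $\langle t,s,u\rangle$, and:
\[
[x,t]=s,\qquad [x,s]=u,\qquad [x,u]=\alpha_3t+\alpha_2s+\alpha_1u .
\]

\noindent{\bf Family 2} (Class $\IIIa$ if and only if $\kappa_{-2}\neq0$). The basis is $x,y,t,s,z$, with $\beta_1\gamma_{-1}+\alpha_2\kappa_{-2}=-1$, $[t,s]=z$, and:
\[
\begin{aligned}
[x,t]&=s,& [x,s]&=\alpha_2t+\alpha_1s+\gamma_{-1}z,& [x,z]&=\alpha_1z,\\
[y,t]&=\beta_1t+\kappa_{-2}z,& [y,s]&=\beta_1s+\alpha_1\kappa_{-2}z,& [y,z]&=2\beta_1z .
\end{aligned}
\]

\noindent{\bf Family 3} (Class $\IIIb$). The basis is $x,y,t,s,u$, with $\alpha_4\neq0$ and:
\[
[x,t]=s,\qquad [x,s]=u,\qquad [x,u]=\alpha_4y+\alpha_3t+\alpha_2s+\alpha_1u .
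\]

\noindent{\bf Family 4} (Class $\IIIa$). The basis is $x,y,t,s,z$, with $\alpha_2\beta_1\neq0$ and:
\[
\begin{gathered}
[y,t]=z,\qquad [y,s]=\alpha_1z,\qquad [t,s]=\alpha_2z,\qquad [x,t]=s,\qquad [x,z]=\alpha_1z,\\
[x,s]=\alpha_2\beta_1y-(\alpha_2+\alpha_1\beta_1)t+(\alpha_1+\beta_1)s+\gamma_1z .
\end{gathered}
\]

\noindent{\bf Family 5} (Class $\IIIa$ if and only if $\kappa_{-1}\neq0$). The basis is $x,y,t,r,z$, with $\alpha_1\beta_1\neq0$ and:
\[
\begin{gathered}
[y,t]=r,\qquad [y,r]=z,\qquad [t,r]=\alpha_1z,\qquad [x,z]=(2\alpha_1+\beta_1)z,\\
[x,t]=-\alpha_1\beta_1y+(\alpha_1+\beta_1)t+\gamma_0r+\kappa_{-1}z,\qquad [x,r]=(\alpha_1+\beta_1)r+\gamma_0z .
\end{gathered}
\]

\noindent{\bf Family 6} (Class $\IIIa$ if and only if $\gamma_2\lambda_1^2\neq\alpha_2^2+\beta_2\gamma_2$). Here $x=X+X'$ and $y=Y+Y'$ in $\langle X,Y,W\rangle\oplus\langle X',Y'\rangle$, with $\alpha_2^2+\beta_2\gamma_2\neq0$ and:
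\[
[X,Y]=W,\quad [X,W]=\alpha_2X+\beta_2Y,\quad [Y,W]=\gamma_2X-\alpha_2Y,\quad [X',Y']=\lambda_1Y' .
\]
When $\lambda_1=0$, we also require $\alpha_2=0$ and $\beta_2+\gamma_2\geqslant0$.

\smallskip\noindent{\bf Family 7.} In $\mathfrak{sl}_2(\C)\ltimes\C^2$, let $E_\pm$ be the nilpotent matrices with $E_+e_2=e_1$ and $E_-e_1=e_2$. Set $\ell_+:=E_++e_2$ and $\ell_-:=E_-+e_1$. There are three cases.
\begin{itemize}
\item[{\bf 7a}] (Class $\IIIa$). $\g=\mathfrak{sl}_2(\R)\ltimes\R^2$ and $L=\ell_++\tau\ell_-$, with ${\rm Im}\,\tau>0$.
\item[{\bf 7b}] (Class $\IIIb$). $\g=\mathfrak{sl}_2(\R)\ltimes\R^2$ and $L=\ell_++\tau E_-$, with $|\tau|=1$, $\tau\neq\pm1$.
\item[{\bf 7c}] (Class $\IIIa$). $\g$ is the real form whose conjugation exchanges $E_+$ with $E_-$ and $e_1$ with $e_2$, and $L=\ell_++\tau\ell_-$, with $|\tau|<1$.
\end{itemize}

\begin{Proposition}\label{list}
These formulas define pairs, and every pair is similar to one of them. Two of them are similar if and only if they lie in the same family and their parameters agree. Agreement is up to rescaling in Families 1--6, exact in 7a and 7b, and up to multiplication of $\tau$ by a cube root of unity in 7c.
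\end{Proposition}

The proof occupies the rest of the section. We have $\g=V+\g'$, and $\g'$ is spanned by the brackets of $x,y$ of length at least $2$. If $\g$ is solvable, $\g'$ is nilpotent of dimension $3$ or $4$.

Multiplying $L$ by a complex number, we can put $y$ on any chosen line of $V$, and then only rescaling remains. In Families 1b--6 this line will be canonical, apart from one case noted below, and the basis will be built canonically from $x,y$. This gives the assertion on similarity. In each case we solve the full Jacobi identity, which gives existence.

\subsection{The branch $\g$ solvable, $\dim\g'=3$}
Here $\g=V\oplus\g'$. The Jacobi identity says that $\ad x$ and $\ad y$ are derivations of $\g'$ with commutator $\ad t$. The algebra $\g'$ is abelian or Heisenberg.

\smallskip\noindent{\em $\g'$ abelian.} Then $\ad x$ and $\ad y$ commute on $\g'$, with cyclic vector $t$. In Class $\IIIa$, \eqref{initial} holds with equalities. The commutator of $\ad L$ and $\ad\Lb$ vanishes on $T_0$. On $S_0$, its components along $S_0$, $S_0'$, $T_0$ are:
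\[
A+|B|^2-|R|^2,\qquad \ov B(\ov B-Q)+R(B-\ov Q)-P,\qquad BP-R\ov P+A(\ov B-Q).
\]
The third vanishes as soon as the first two do. The condition on $S_0'$ is the conjugate one. This is Family 1a.

In Class $\IIIb$, exactly one line of $V$ has $t$ as an eigenvector. Put $y$ on it. By cyclicity, $\ad y$ is a scalar on $\g'$, and $t$ is cyclic for $\ad x$ alone. This is Family 1b.

\smallskip\noindent{\em $\g'$ Heisenberg.} On the quotient of $\g'$ by its center, $\ad x$ and $\ad y$ commute and have the cyclic vector $t$. They generate an algebra of dimension $2$, so exactly one line of $V$ acts by scalars. Put $y$ on it, and set $s:=[x,t]$, $z:=[t,s]\neq0$.

A derivation multiplies $z$ by its trace on $\g'/\R z$. So the brackets are those of Family 2, except that $[y,s]=\beta_1s+\chi z$ with an unknown $\chi$. The commutator condition is trivial on $z$. On $t$ it gives $\chi=\alpha_1\kappa_{-2}$. On $s$ it then gives:
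\[
[x,[y,s]]-[y,[x,s]]=-(\beta_1\gamma_{-1}+\alpha_2\kappa_{-2})\,z=z .
\]
This is Family 2.

\subsection{The branch $\g$ solvable, $\dim\g'=4$}
Put $y$ on the line $V\cap\g'$, and set $\n:=\g'$, $\delta:=\ad x|_\n$. The vectors $\delta^ky$ generate $\n$, so $y$ is cyclic for $\delta$ on $\n/\n'$. Conversely, take a derivation $\delta$ of a nilpotent algebra $\n$ with this property. It defines a pair, whose derived algebra is $\n$ exactly when $\delta$ is invertible on $\n/\n'$. There are three possibilities for $\dim\n'$.

\smallskip\noindent{\em $\n'=0$.} This is Family 3.

\smallskip\noindent{\em $\n'=\R z$.} Then $z$ is central in $\n$, and $y,t,s:=\delta t,z$ is a basis. Write:
\[
\delta z=\alpha_1z,\quad \delta s=k_0y+k_1t+k_2s+\gamma_1z,\quad [y,t]=\kappa z,\quad [t,s]=\alpha_2z .
\]
Applying $\delta$ to $[y,t]$, $[y,s]$ and $[t,s]$ gives in turn:
\[
[y,s]=\alpha_1\kappa z,\qquad \alpha_2=\kappa(\alpha_1^2-k_2\alpha_1-k_1),\qquad k_0\kappa=(k_2-\alpha_1)\alpha_2 .
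\]
If $\kappa=0$, then $\n$ would be abelian. So we may take $z=[y,t]$, that is, $\kappa=1$. With $\beta_1:=k_2-\alpha_1$, this is Family 4. Invertibility means $k_0=\alpha_2\beta_1\neq0$.

\smallskip\noindent{\em $\dim\n'=2$.} Then $y,t$ generate $\n$. A basis is $y,t,r:=[y,t],z$, where $z$ spans the central line $[\n,\n']$. Write:
\[
\delta z=\chi z,\quad \delta t=k_0y+k_1t+\gamma_0r+\kappa_{-1}z,\quad [y,r]=\varepsilon z,\quad [t,r]=\alpha_1z,
\]
with $(\varepsilon,\alpha_1)\neq(0,0)$. Applying $\delta$ to $[y,t]$, $[y,r]$ and $[t,r]$ gives in turn:
\[
\delta r=k_1r+\gamma_0\varepsilon z,\qquad \chi\varepsilon=\alpha_1+k_1\varepsilon,\qquad \chi\alpha_1=k_0\varepsilon+2k_1\alpha_1 .
\]
Hence $\varepsilon\neq0$, and we may take $z=[y,r]$. Then $\chi=\alpha_1+k_1$ and $k_0=\alpha_1(\alpha_1-k_1)$. With $\beta_1:=k_1-\alpha_1$, this is Family 5. Invertibility means $k_0=-\alpha_1\beta_1\neq0$.

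\subsection{The branch $\g$ not solvable}
A Levi subalgebra $\mathfrak k$ is simple of dimension $3$, and the radical $\mathfrak a$ has dimension $2$. Either $\g=\mathfrak k\oplus\mathfrak a$, or $\g=\mathfrak{sl}_2(\R)\ltimes\R^2$ with the standard action. The images $X,Y$ of $x,y$ in $\mathfrak k$ generate it, so $X,Y,W:=[X,Y]$ is a basis. Since every $\ad$ is traceless, the brackets of $\mathfrak k$ are as in Family 6. Simplicity means $\alpha_2^2+\beta_2\gamma_2\neq0$.

\smallskip\noindent{\em Direct sums.} The images $X',Y'$ of $x,y$ in $\mathfrak a$ form a basis. Conversely, these conditions imply that $x,y$ generate $\g$, because a subalgebra projecting onto $\mathfrak k$ contains $\mathfrak k$.

If $\mathfrak a$ is not abelian, choose $y$ so that $Y'$ spans $\mathfrak a'$. If $\mathfrak a$ is abelian, consider the quadratic form $v\mapsto\det([v,W],v)$ on $\langle X,Y\rangle$. Its matrix is $\left(\begin{smallmatrix}-\beta_2&\alpha_2\\ \alpha_2&\gamma_2\end{smallmatrix}\right)$. Put $y$ on the eigenline of the larger eigenvalue. If the two eigenvalues coincide, every choice of $y$ gives the same constants up to rescaling. This is Family 6.

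Modulo $x,y,t$ we have:
\[
[x,t]\equiv-\alpha_2X'+(\lambda_1^2-\beta_2)Y',\qquad [y,t]\equiv-\gamma_2X'+\alpha_2Y' .
\]
The determinant of these two vectors gives the stated class.

\smallskip\noindent{\em The affine algebra.} The automorphisms of $\g$ are the conjugations by affine maps of $\R^2$. The vector $W$ is Killing-orthogonal to $X,Y$ and is not in their span. So it is not isotropic, and it is an invertible semisimple matrix. After a translation, $t=W$. The automorphisms preserving $\R t$ are linear, and are diagonal or antidiagonal in an eigenbasis $e_1,e_2$ of $W$.

In such a basis, $V\otimes\C$ is spanned by $E_++v_+$ and $E_-+v_-$, with $v_\pm\in\C^2$. As $t$ has no translation part, $E_+v_-=E_-v_+$. This forces:
\[
v_+=k_+e_2,\qquad v_-=k_-e_1 .
\]
A proper subalgebra projecting onto $\mathfrak{sl}_2$ is a Levi subalgebra. It fixes a point, and if it contains $t$ this point is the origin. So $V$ generates $\g$ exactly when $(k_+,k_-)\neq(0,0)$. The matrix ${\rm diag}(d_1,d_2)$ replaces $(k_+,k_-)$ by $(k_+d_2^2/d_1,\ k_-d_1^2/d_2)$. The exchange of $e_1$ and $e_2$ exchanges $k_+$ and $k_-$.

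Suppose $W$ has real eigenvalues, so that all these numbers are real. We reach $(k_+,k_-)=(1,1)$ or $(1,0)$.
\begin{itemize}
\item For $(1,1)$, only the identity and the exchange preserve $V$. The exchange sends $\tau$ to $1/\tau$. This is 7a.
\item For $(1,0)$, the stabilizer of $V$ consists of the matrices ${\rm diag}(d^2,d)$. They send $\tau$ to $\tau/d^2$. This is 7b.
\end{itemize}
If $W$ has imaginary eigenvalues, take $e_2=\ov e_1$, so that $k_-=\ov k_+$ and $d_2=\ov d_1$. We reach $k_\pm=1$. The stabilizer of $V$ is generated by the exchange and by the matrices ${\rm diag}(d,\ov d)$ with $d^3=1$. These send $\tau$ to $1/\tau$ and to $\tau/d$. Here $L,\Lb$ are independent when $|\tau|\neq1$. This is 7c.

With $E_0:=[E_+,E_-]$, the classes follow from:
\[
[\ell_+,E_0]=-2E_++e_2,\qquad [\ell_-,E_0]=2E_--e_1,\qquad [E_-,E_0]=2E_- .
\]
Proposition~\ref{list} is proved. \qed

\section{Pairs with additional infinitesimal CR automorphisms}\label{more}

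\begin{Proposition}\label{extra}
Up to rescaling, the pairs with $\dim\aut>5$ are exactly the following:
\[
\begin{array}{c|c|l}
M(\g,L)&\text{Family}&\text{Parameters}\\ \hline
M_{\sf c}&1{\rm a}&(Q,R,B)=(0,0,0)\ \text{or}\ (3,0,1)\\
&4&(\alpha_1,\alpha_2,\beta_1,\gamma_1)=(3,2,3,0)\\ \hline
M_{\sf t}&1{\rm b}&\alpha_1=\alpha_2=\alpha_3=\beta_1=0\\
&3&(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(10,-35,50,-24)\\
&5&(\alpha_1,\beta_1,\kappa_{-1})=(1,2,0),\ \ \gamma_0\ \text{arbitrary}\\ \hline
M_{A,F}&1{\rm a}&(Q,R,B)=(0,0,1)\\
&5&(\alpha_1,\beta_1,\gamma_0,\kappa_{-1})=(1,-1,0,1)\\
&6&\alpha_2=0,\ \ \beta_2+\gamma_2=\lambda_1^2
\end{array}
\]
\end{Proposition}

By Lemma~\ref{contract} and Theorem~\ref{six}, the full symmetry algebra $\s$ of such a pair is $\m_1\rtimes\C$, $\m_2\rtimes\R$ or $\s_{A,F}$. The algebra $\g$ is a subalgebra of $\s$ complementary to the isotropy. Its generators are the unique elements of $\g$ congruent, modulo the isotropy, to the generators $x,y$ of the model. Conversely, every such subalgebra gives a pair with symmetry algebra $\s$. So it suffices to list these subalgebras.

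In the two flat cases, $\Delta$ denotes the grading element, with $[\Delta,x]=x$ and $[\Delta,y]=y$. We may replace $x-iy$ by any nonzero complex multiple.

\subsection{Subalgebras of $\m_1\rtimes\C$}
The ideal $\g\cap\m_1$ of $\g$ has dimension at least $3$ and contains $\g'$. Consider the dimension of its image in $\m_1/\m_1'\cong\C$.

If it is $2$, then $\g=\m_1$. This is Family 1a with $(0,0,0)$.

If it is $1$, the linear parts of $\g$ preserve a real line, so they are multiples of $\Delta$. Thus $\g\cap\m_1=\R y+\m_1'$, and the generators can be taken as $x+\Delta$ and $y$. The map $\ad(x+\Delta)$ preserves $\langle y,t,s\rangle$ and has eigenvalues $1,2,3$ there. It multiplies $r=[y,[x+\Delta,y]]$ by $3$. This is Family 4 with $\alpha_1=3$, $\gamma_1=0$, $\alpha_1+\beta_1=6$ and $\alpha_2\beta_1=6$.

If it is $0$, then $\g\cap\m_1=\m_1'$. The generator is $L+\xi Z+\eta\Zb$. Its bracket with its conjugate is $T+\eta\Lb-\ov\eta L$, which must lie in $\m_1'\otimes\C$. So $\eta=0$. Then $\xi\neq0$, and we rescale to $\xi=1$. On $\m_1'\otimes\C$, the generator and its conjugate have joint eigenvalues $(1,1)$, $(2,1)$, $(1,2)$. Calling these operators $\Lambda$ and $\Lambda'$, we get:
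\[
(\Lambda-1)(\Lambda-2)=0,\qquad (\Lambda-1)(\Lambda'-1)=0 .
\]
This is Family 1a with $(3,0,1)$.

\subsection{Subalgebras of $\m_2\rtimes\R$}
The subalgebra $\m_2$ is Family 1b with all parameters zero. Otherwise $\g\cap\m_2$ has codimension $1$ in the nilpotent algebra $\m_2$, so it contains $\m_2'$. The generators can then be taken as $x+\Delta$ and $y$, where $y$ may now lie on any line of the generating plane.

If $y$ is characteristic, then $\g'$ is abelian, and $\ad(x+\Delta)$ has eigenvalues $1,2,3,4$ on it. This is the stated member of Family 3.

Otherwise, the characteristic line is spanned by some $x-\gamma_0y$. Set $r:=[y,t]$ and $z:=[y,r]\neq0$. With $t':=[x+\Delta,y]=t+y$, we get:
\[
[y,t']=r,\qquad [t',r]=z,\qquad [x+\Delta,t']=-2y+3t'+\gamma_0r .
\]
This is Family 5 with $(\alpha_1,\beta_1,\kappa_{-1})=(1,2,0)$.

\subsection{Subalgebras of $\s_{A,F}$, for $(A,F)\neq(0,0)$}
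After conjugation by $\exp(\R h)$, the generators are $x$ and $y':=y-\lambda h$, with $\lambda\geqslant0$. Then:
\begin{equation}\label{sub}
t':=[x,y']=Kh+\lambda y,\qquad [x,t']=-Ky',\qquad [y',t']=(K+\lambda^2)x .
\end{equation}
So $\g$ is spanned by $x,y',t',Kx,Ky'$. Modulo this span, $Kh\equiv-\lambda^2h$ and $Ky\equiv-\lambda^3h$. Hence:
\[
[x,Ky']=K^2h+\lambda Ky\equiv(F+A\lambda^2-\lambda^4)\,h .
\]
Thus $-\lambda^2$ must be a root of $K^2+AK-F$. This is also sufficient: $\g$ is then the preimage of the subalgebra $\langle x,y'\rangle$ under the specialization $K\mapsto-\lambda^2$, in which $[x,y']=\lambda y'$. Let $k$ be the other root.

If $k\neq0$ and $k\neq-\lambda^2$, then $\A\cong\R\oplus\R$. By \eqref{sub}, we are in Family 6 with:
\[
\lambda_1=\lambda,\qquad \alpha_2=0,\qquad \beta_2=-k,\qquad \gamma_2=k+\lambda^2 .
\]
All the stated members of Family 6 arise in this way. In the two remaining cases $\lambda\neq0$, and we rescale to $\lambda=1$.

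If $k=0$, then $\g'$ is abelian of dimension $3$. The joint eigenvalues of $\ad x$ and $\ad y'$ on it are $(1,0)$ and $(0,\pm i)$. With $\Lambda,\Lambda'$ as above, $\Lambda^2=1$ and $(\Lambda-1)(\Lambda'-1)=0$. This is Family 1a with $(0,0,1)$.

If $k=-1$, set $\varepsilon:=K+1$, so that $\varepsilon^2=0$ and $t'=y'+\varepsilon h$. Then:
\[
r:=[y',t']=\varepsilon x,\qquad z:=[y',r]=-\varepsilon y',\qquad [t',r]=z,\qquad [x,t']=y'+z .
\]
This is Family 5 with $(1,-1,0,1)$. Proposition~\ref{extra} is proved. \qed

\smallskip
In particular, $M_{A,F}$ is a left-invariant structure on a $5$-dimensional group exactly when $K^2+AK-F$ has a real root $\leqslant0$.

\section{Classification and realization in $\C^4$}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\dim\aut(M,p)>5$, then Section~\ref{lift} and Theorem~\ref{six} give cases (i)--(iii), without repetition.

Otherwise $\aut(M,p)$ has dimension $5$ and is simply transitive near $p$. So $M$ is locally some $M(\g,L)$, and this pair is not among those of Proposition~\ref{extra}. Similar pairs clearly give equivalent manifolds.

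Conversely, consider an equivalence between two such manifolds. Composing with a left translation, we may assume that it preserves the identity elements. It conjugates the full symmetry algebras, which are the algebras of right-invariant fields. It is therefore a local group isomorphism, and its differential preserves the lines $\C L$. So the pairs are similar, and Proposition~\ref{list} concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
By homogeneity, the $D^k$ have constant ranks. If they reach $TM$, the ranks are $(2,3,5)$ or $(2,3,4,5)$, and Theorem~\ref{main} applies.

Otherwise they stabilize at an integrable bundle. Let $N$ be its leaf through $p$. An infinitesimal automorphism preserves the foliation, so it is tangent to $N$ as soon as it is tangent at one point. Hence $N$ is locally homogeneous, with ranks $(2)$, $(2,3)$ or $(2,3,4)$. Choose $X_1,\dots,X_k\in\aut(M,p)$ whose values at $p$ form a basis of a complement of $T_pN$. Then
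\[
(q,\tau)\longmapsto\exp(\tau_1X_1)\cdots\exp(\tau_kX_k)(q)
\]
is a local CR diffeomorphism from $N\times\R^k$ to $M$.
\end{proof}

\subsection{Equations of $M(\g,L)$}
Let $G$ be the local group of $\g$, and $G^\C$ its complexification. Let $\Sigma\subset G^\C$ be a $4$-dimensional complex submanifold through the identity, transverse to $\Lb$. It represents the local quotient $G^\C/\exp(\C\Lb)$.

Holomorphic functions on this quotient restrict to CR functions on $G$. The map $\g\to(\g\otimes\C)/\C\Lb$ is injective, and its image spans over $\C$. So $G$ embeds in $\Sigma$ as a generic submanifold. A point $w\in\Sigma$ lies on it when $w\exp(-\tau\Lb)$ is real for some small $\tau\in\C$. Therefore:
\begin{equation}\label{embed}
\boxed{\ M(\g,L)\cong\big\{w\in\Sigma\colon\ \ov w^{\,-1}w=\exp(-\ov\tau L)\exp(\tau\Lb)\ \text{ for some small }\tau\in\C\big\}.\ }
\end{equation}
With Proposition~\ref{equations}, this realizes every manifold of Theorem~\ref{main} as a real analytic generic submanifold of $\C^4$.

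\end{document}
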